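\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{DDthm}{Theorem of Del Corso and Dvornicich}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ms}{\mathsf}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}

\title{Galois Orbits of Disks and the Index of a Number Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

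\begin{document}
\maketitle

\begin{abstract}
The \textbf{index} $i(K)$ of a number field $K$ is the greatest common divisor of the indices of its monogenic orders. Problem~22 of Narkiewicz asks for an explicit formula for the power of a prime $p$ that divides $i(K)$. We give a recursive formula for all Galois fields, wildly ramified primes included. For arbitrary $K$ we express the exponent as a minimum over a tree of polynomial size, which can be evaluated in polynomial time when the primes above $p$ have equal local degrees. Unless $\mathrm P=\mathrm{NP}$, no formula for all fields can be evaluated that quickly: we prove that deciding whether the exponent of $2$ in $i(K)$ is at most a given integer is NP-complete.
\end{abstract}

\section{Introduction}

The following notation is used throughout:
\begin{center}
\begin{tabular}{lcl}
$K$ & \hspace{.6cm} & number field of degree $n$, with ring of integers $\cO_K$\\
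$i(K)$ & & $\gcd\{[\cO_K:\ZZ[\theta]] \colon \theta\in\cO_K,\ K=\QQ(\theta)\}$, the index of $K$\\
$p$, $v$ & & a prime, and the valuation on $\overline\QQ_p$ with $v(p)=1$\\
$L$ & & finite extension of $\QQ_p$ inside $\overline\QQ_p$\\
$\cO_L$, $\pp_L$ & & valuation ring of $L$ and its maximal ideal\\
$e_L$, $q_L$ & & ramification index of $L/\QQ_p$, size of the residue field\\
$\delta(L)$ & & valuation of the discriminant of $L/\QQ_p$
\end{tabular}
\end{center}

Dedekind found the first field with $i(K)>1$, and he and Hensel showed that the splitting type of $p$ decides whether $p$ divides $i(K)$. The exponent $v(i(K))$ is harder to describe. An explicit formula for it is requested in Problem~22 of Narkiewicz \cite{Nark}.

Engstrom \cite{Eng} determined the exponent for $n\le7$, and showed that in general it is not a function of the splitting type. \'Sliwa \cite{Sli} treated unramified primes in degrees up to $12$, and Nart \cite{Nart} gave a $p$-adic characterization in terms of the completions of $K$. Many special families have been settled since; see for example \cite{PP,EK}, and see \cite{BJKY} for a recent account of the status of the problem. The closest earlier result to ours is the following.

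\begin{DDthm}[\cite{DD}]
If $K/\QQ$ is Galois and tamely ramified at $p$, then $v(i(K))$ can be computed by an effective procedure from the completion of $K$ and the number of primes above $p$.
\end{DDthm}

Our first result is a formula with no hypothesis on the ramification. The \textbf{merge} of finitely many nondecreasing unbounded sequences is the list of all their terms in nondecreasing order. Let $L/\QQ_p$ be Galois with group $G$. For a coset $B\subseteq\cO_L$ of $\pp_L^k$, write $G_B$ for its stabilizer and $h(B)=|G_B|$. The \textbf{children} of $B$ are the cosets of $\pp_L^{k+1}$ inside it. Fix an integer $T\ge1$, and define sequences $u(B)$ and $w(B)$ by descending induction on $k\le T$. Put $u(B)=(0,0,\dots)$ if $k=T$, and
\begin{equation}\label{eq:rec}
\begin{aligned}
w_j(B)&=u_j(B)+(2j-1)h(B)-1 \qquad (j\ge1),\\
u(B)&=\text{merge of the $w(B')$, one for each $G_B$-orbit of children $B'$}\quad (k<T).
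\end{aligned}
\end{equation}

\begin{theoremA}
Let $K/\QQ$ be Galois. Suppose that there are $g$ primes above $p$, with completion $L$, ramification index $e$ and residue degree $f$. For every $T\ge 11en^2$,
\[
v(i(K))=\frac12\sum_{j=1}^g\bigl(f\,u_j(\cO_L)-\delta(L)\bigr).
\]
\end{theoremA}

When $h(B)=1$ and $T$ is large, the recursion solves to $w_j(B)=2\sum_{a\ge0}\lfloor (j-1)/q_L^a\rfloor$. For $L=\QQ_p$ we recover the classical value $\sum_{j<n}v(j!)$ at a completely split prime. Merging is a known way to compute Bhargava's $p$-sequences \cite{Bha,Joh,Ami}, and \eqref{eq:rec} is an equivariant version of it.

\begin{example}
The sequence $u(\cO_L)$ begins $2,2,8,8,16,16$ for $L=\QQ_2(\sqrt{-1})$, and $3,3,9,9,15,15$ for $L=\QQ_2(\sqrt2)$. Let $K_0$ be the cyclic quintic field of conductor $151$, in which $2$ splits completely. The cyclic fields $K_0(\sqrt{-1})$ and $K_0(\sqrt2)$ have the same splitting type at $2$, and the exponents of $2$ in their indices are $13$ and $12$.
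\end{example}

Next we consider arbitrary fields. For algorithmic statements, $K$ is given by the full list of coefficients of a defining polynomial. All algorithms are deterministic.

\begin{theoremB}
Let $L_1,\dots,L_g$ be the completions of $K$ at those primes above $p$ whose residue field has at most $n^2$ elements. In polynomial time one can construct a rooted tree, a rational length $\ell_\varepsilon>0$ and an integer $s_\varepsilon\ge1$ for each edge $\varepsilon$, and sets of leaves $Y_1,\dots,Y_g$, such that
\[
2\,v(i(K))=\min_{y_1\in Y_1,\dots,y_g\in Y_g}\ \sum_\varepsilon \ell_\varepsilon N_\varepsilon\Bigl(\frac{N_\varepsilon}{s_\varepsilon}-1\Bigr)-\sum_{j=1}^g\delta(L_j).
\]
Here $N_\varepsilon$ is the sum of $[L_j:\QQ_p]$ over the $j$ for which $\varepsilon$ lies between the root and $y_j$. If the $L_j$ all have the same degree, the minimum can be computed in polynomial time.
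\end{theoremB}

In particular, primes $p>n^2$ contribute nothing, so no integer has to be factored in order to find $i(K)$.

\begin{corollary}
The index of a Galois number field can be computed in polynomial time.
\end{corollary}

Can the minimum in Theorem~B be eliminated for all fields? Our main result indicates that it cannot.

\begin{theoremC}
The following problem is NP-complete: given a number field $K$ and an integer $t$, decide whether the exponent of $2$ in $i(K)$ is at most $t$. It remains so for fields whose primes above $2$ have ramification index $1$, $2$ or $4$ and at most five different local degrees.
\end{theoremC}

Problem~22 does not say what counts as an explicit formula. We follow Wilf \cite{Wilf} in judging a formula by the cost of evaluating it. If one asks for evaluation in polynomial time, the answer is positive for Galois fields and, unless $\mathrm P=\mathrm{NP}$, negative in general. The reduction produces the completions of $K$ explicitly, so a formula that takes them as input is excluded as well.

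The proofs take place on the tree of Galois orbits of $p$-adic disks. Each completion of $K$ selects a path in this tree, and the valuation of a discriminant is a quadratic cost for sharing edges. With equal degrees, this is a convex flow problem. For Theorem~C, we use the fact that a Galois-invariant disk can contain elements of many different wildly ramified fields. We attach such disks to the vertices of a graph, and quartic extensions to its edges. Sextic extensions compete for the same disks, and the competition forces a congruence modulo $3$ at every vertex.

Our hardness proof uses the prime $2$, and we have not proved the analogue for other primes.

\begin{conjecture}
The problem of Theorem~C is NP-complete with $2$ replaced by any fixed prime.
\end{conjecture}

We rewrite the index in terms of disks in \S\ref{sec:prelim}, and we show in \S\ref{sec:optimal} that only a few $p$-adic digits of an optimal generator matter. Theorems~A and~B are proved in \S\ref{sec:formulas}. The fields needed for Theorem~C are studied in \S\ref{sec:fields}, and the reduction is carried out in \S\ref{sec:claws}.

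\section{Preliminaries on discriminants and disks}\label{sec:prelim}

An \textbf{item} is a pair $(L,x)$ with $x\in\cO_L$. Its \textbf{roots} are the $[L:\QQ_p]$ images of $x$ under the embeddings of $L$ in $\overline\QQ_p$, listed with multiplicity. A \textbf{configuration} $X$ is a finite family of items, and its \textbf{energy} is
\[
E(X)=\sum v(y-y')\in[0,\infty],
\]
summed over ordered pairs of different members of its list of roots. This is the valuation of the discriminant of the product of the characteristic polynomials. Write $E_{\min}(L_1,\dots,L_g)$ for the least energy of a configuration $\bigl((L_j,x_j)\bigr)_{j\le g}$. The following lemma is well known; see \cite{Nart,DD}.

\begin{lemma}\label{lem:local}
If $L_1,\dots,L_g$ are all the completions of $K$ above $p$, then
\[
2\,v(i(K))=E_{\min}(L_1,\dots,L_g)-\sum_j\delta(L_j).
\]
\end{lemma}

\begin{proof}
We have $\disc\theta=[\cO_K:\ZZ[\theta]]^2\disc K$, and $v(\disc\theta)$ is the energy of the image of $\theta$ in $\prod\cO_{L_j}$. The image of $\cO_K$ is dense, and the energy is locally constant where it is finite.
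\end{proof}

Let $D(a,r)=\{b\in\overline\QQ_p\colon v(b-a)\ge r\}$ be the disk of radius $r$ about $a$. Disks shrink as $r$ grows. The Galois orbits of the disks $D(a,r)$ with $v(a)\ge0$ and $r\ge0$ form a tree with root $D(0,0)$. It is part of the Berkovich line over $\QQ_p$, and its points are the diskoids of R\"uth; see \cite[\S4.4]{Ruth} and \cite[\S3]{Faber}. An item $(L,x)$ determines the path formed by the orbits of the disks $D(x,r)$.

For an orbit $\Delta$, let $s(\Delta)$ be the number of disks in it. Its \textbf{load} $N(\Delta)$ is the number of roots of $X$ in these disks, that is, the sum of the degrees of the items whose paths contain $\Delta$. Each disk of $\Delta$ contains $N(\Delta)/s(\Delta)$ roots. Since $v(y-y')$ is the measure of the set of $r>0$ for which $y$ and $y'$ share a disk of radius $r$, we obtain
\begin{equation}\label{eq:integral}
E(X)=\int_0^\infty\ \sum_{\Delta\text{ of radius }r}N(\Delta)\Bigl(\frac{N(\Delta)}{s(\Delta)}-1\Bigr)\,dr.
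\end{equation}
The \textbf{energy beyond $r_0$} is the integral over $r>r_0$, which equals $\sum\max(v(y-y')-r_0,0)$. These definitions and \eqref{eq:integral} make sense over any finite extension $F$ of $\QQ_p$, using only $F$-embeddings. We then write $E_F$ for the energy.

We also use two standard facts \cite[Ch.~III, \S6]{Serre}. The ring $\cO_L$ has a single generator over $\ZZ_p$, and $\delta(L)\le d(1+v(e_L))\le d^2$, where $d=[L:\QQ_p]$.

\section{Optimal configurations}\label{sec:optimal}

\noindent\textbf{Convention.} In this section $L$ has degree $d$, uniformizer $\pi$ and maximal unramified subfield $L_0$. We drop the subscripts from $e_L$, $q_L$, $\pp_L$, and set $\rho=q^{-1/2}$.
\medskip

A \textbf{distance function} on $\cO_L$ is a function of one of the two forms
\[
\psi(x)=e\,v(x-y),\qquad\psi(x)=e\,v(\sigma x-x)-c_\sigma .
\]
Here $y\in\overline\QQ_p$ is integral, and $\sigma$ is an embedding of $L$ other than the inclusion. We take $c_\sigma=e\,v(\sigma\pi-\pi)-1$ if $\sigma$ fixes $L_0$, and $c_\sigma=0$ otherwise. Note that $(d/e)\sum_\sigma c_\sigma\le\delta(L)$.

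\begin{lemma}\label{lem:distance}
Let $\psi$ be a distance function and $B\subseteq\cO_L$ a coset of $\pp^k$. Either $\psi$ is a constant less than $k$ on $B$, or $\psi\ge k$ on $B$. In the second case, let $\psi_B$ be its minimum on $B$. Then:
\begin{enumerate}
\item $\psi_B\le k+1$, and $\psi>\psi_B$ on a proportion at most $\rho$ of $B$;
\item the mean of $\psi$ over $B$ is at most $\psi_B+9\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\psi(x)=e\,v(x-y)$, the dichotomy is the ultrametric inequality. The points with $\psi>k$ lie in a single coset of $\pp^{k+1}$, which gives~(1).

For the second form, $x\mapsto\sigma x-x$ is additive. To get the dichotomy and~(1), it therefore suffices to show that the minimum $\psi_0$ of $\psi$ on $\pp^k$ lies in $[k,k+1]$, and that the subgroup $H=\{z\in\pp^k\colon\psi(z)>\psi_0\}$ has index at least $q^{1/2}$. Put $\omega=\sigma\pi/\pi$.

\noindent\textbf{Case 1:} $\sigma$ fixes $L_0$. Then $\psi(\pi^j)=j+e\,v(t_j)$, where $t_j=1+\omega+\dots+\omega^{j-1}$. By $\cO_{L_0}$-linearity, $\psi_0\ge k$. As $t_{k+1}=1+\omega t_k$, one of $t_k$ and $t_{k+1}$ is a unit, so $\psi_0\le k+1$. The group $H$ is a proper $\cO_{L_0}$-submodule, so its index is at least $q$.

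\noindent\textbf{Case 2:} $\sigma$ does not fix $L_0$. Clearly $\psi\ge j$ on $\pp^j$ for all $j$. For $a\in\cO_{L_0}$, we have $\psi(a\pi^k)>k$ exactly when the residue of $\sigma(a)\omega^k-a$ vanishes. The ratio of two nonzero residues with this property is fixed by $\sigma$, so at most $q^{1/2}$ residues have it. Hence $\psi_0=k$ and the index is at least $q^{1/2}$.

We turn to~(2). The set where $\psi\ge k+2j$ is a union of cosets of $\pp^{k+2j}$. Applying (1) to these cosets inductively, we see that this set makes up a proportion at most $\rho^j$ of $B$. The mean of $\psi-\psi_B$ is thus at most $2\rho+2\sum_{j\ge1}\rho^j$. This is less than $9\rho$, since $\rho\le2^{-1/2}$.
\end{proof}

Consider a configuration with $n$ roots, and let only the item $(L,x)$ vary. Up to an additive constant, the energy is
\begin{equation}\label{eq:onevar}
\frac de\sum_\psi\psi(x).
\end{equation}
The sum has one term for each $\sigma$ and two terms for each root $y$ of another item, so it has fewer than $2n$ terms.

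If $k\le1$, every distance function has mean at most $9$ on every coset of $\pp^k$. Choosing items independently at random in prescribed cosets of this kind, we find a configuration with
\begin{equation}\label{eq:bound}
E(X)\le9n^2+\sum_j\delta(L_j)\le10n^2.
\end{equation}

\begin{proposition}\label{prop:depth}
Suppose that the energy is finite and that $x$ minimizes \eqref{eq:onevar} on the coset $x+\pp^{k_0}$. If $q^{j/2}>2n$, then the energy is constant on $x+\pp^{k_0+10j}$.
\end{proposition}

\begin{proof}
Let $a_k$ be the number of terms with $\psi(x)\ge k$. Take $k\ge k_0$ and $B=x+\pp^k$. The other terms are constant on $B$, and the value of \eqref{eq:onevar} at $x$ is at most its mean over $B$. By Lemma~\ref{lem:distance},
\[
\sum_{\psi(x)\ge k}\bigl(\psi(x)-\psi_B\bigr)\le9\rho\,a_k .
\]
Each summand is nonnegative, and is at least $9$ if $\psi(x)\ge k+10$. Hence $a_{k+10}\le\rho a_k$. It follows that $a_{k_0+10j}\le2n\rho^j<1$, so every term is constant on $x+\pp^{k_0+10j}$.
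\end{proof}

\begin{lemma}\label{lem:large}
If $L,L_2,\dots,L_g$ have total degree at most $n$ and $q>n^2$, then
\[
E_{\min}(L,L_2,\dots,L_g)=\delta(L)+E_{\min}(L_2,\dots,L_g).
\]
\end{lemma}

\begin{proof}
The inequality $\ge$ is clear. Fix optimal items for $L_2,\dots,L_g$. At most $n$ different functions occur in \eqref{eq:onevar}, and $n\rho<1$. By Lemma~\ref{lem:distance}(1), some $x\in\cO_L$ minimizes all of them at once. Then $v(x-y)=0$ for every root $y$ of the other items. Moreover, the energy of $(L,x)$ alone is at most that of a generator of $\cO_L$, which is $\delta(L)$.
\end{proof}

\section{Formulas for the index}\label{sec:formulas}

\subsection{Galois fields}

We prove the recursion over a general base, for use in \S\ref{sec:claws}.

\begin{proposition}\label{prop:merge}
Let $L/F$ be a Galois extension of $p$-adic fields of degree $d$, and put $e=e_L$. Define $u(B)$ by \eqref{eq:rec}, with $G=\Gal(L/F)$. Let $B$ be a coset of $\pp_L^k$. Among configurations over $F$ of $z$ items $(L,x_i)$ with $x_i\in B$, the least energy beyond $k/e$ is
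\[
\frac de\bigl(u_1(B)+\dots+u_z(B)\bigr),
\]
provided that $(T-k)/e$ exceeds this least energy.
\end{proposition}

\begin{proof}
Replace each $v(y-y')$ by $\min(v(y-y'),T/e)$. By the hypothesis on $T$, this does not change the minimum. We show by descending induction on $k$ that the formula gives the truncated minimum for all $B$ and $z$.

All roots lie in $L$. So $e$ times the truncated energy beyond $k/e$ is the sum, over $k<l\le T$, of the number of ordered pairs of roots that are congruent modulo $\pp_L^l$. Suppose that the $G$-orbit of a coset $B'$ of $\pp_L^l$ contains $j$ of the $x_i$. It has $d/h(B')$ members, each containing $jh(B')$ roots, so it contributes $d\,j(jh(B')-1)$. The $j$th increment of $j(jh-1)$ is $(2j-1)h-1$.

Replacing an $x_i$ by a conjugate changes nothing, so we may assume that each $x_i$ lies in one of the chosen children of $B$. By induction, the cheapest way to place $j$ items in the child $B'$ costs $(d/e)(w_1(B')+\dots+w_j(B'))$. The costs of different chosen children add up. Each sequence $w(B')$ is nondecreasing, so the least total for $z$ items is obtained from the $z$ smallest terms of all these sequences.
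\end{proof}

\begin{proof}[Proof of Theorem~A]
Apply Proposition~\ref{prop:merge} with $F=\QQ_p$, $B=\cO_L$ and $z=g$. The condition on $T$ holds by \eqref{eq:bound}. Now use Lemma~\ref{lem:local}.
\end{proof}

\subsection{Arbitrary fields}

In algorithms, a $p$-adic field is given by the multiplication table of its ring of integers. Polynomial precision will always suffice.

\begin{proposition}\label{prop:flow}
For $j=1,\dots,g$, suppose we are given a nonempty list of sets, each of which is a ring $\cO_L$ or a coset of $\pp_L$ in it, where $[L:\QQ_p]=d_j$. Put $n=\sum d_j$. Consider the configurations whose $j$th item is taken from the $j$th list. Their least energy has the form
\[
\min_{y_j\in Y_j}\sum_\varepsilon\ell_\varepsilon N_\varepsilon(N_\varepsilon/s_\varepsilon-1)
\]
as in Theorem~B. The tree can be constructed in time polynomial in $n$, the lengths of the lists and the numbers $q_L$. If the $d_j$ are equal, an optimal configuration can be found within the same time bound.
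\end{proposition}

\begin{proof}
For each set in a list, choose representatives modulo $\pp_L^{1+10a}$, where $a$ is least with $q_L^{a/2}>2n$. There are at most $q_L(4n^2q_L)^{10}$ of them, and we call them candidates. By Proposition~\ref{prop:depth}, the items of an optimal configuration can be replaced by candidates, one at a time.

By \eqref{eq:bound}, the minimum is unchanged if we truncate all valuations at $r_1=11n^2$. The truncated energy is the integral \eqref{eq:integral} over $0<r\le r_1$. Take the union of the paths of the candidates up to radius $r_1$. Subdivide it wherever paths separate or $s(\Delta)$ changes, and let $Y_j$ consist of the ends of the paths from the $j$th list. This gives the formula.

The paths of $x$ and $x'$ separate at radius $\max_\sigma v(x-\sigma x')$. On the path of $(L,x)$ we have
\[
s(\Delta)=[L:\QQ_p]\,/\,\#\{\sigma\colon v(\sigma x-x)\ge r\}.
\]
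Let $P_x$ denote the characteristic polynomial of $x$. The valuations needed here, truncated at $r_1$, can be read from the Newton polygons of the resultants $\Res_Y(P_x(Y),P_{x'}(Y+Z))$ modulo $p^{n^2r_1+1}$. So the tree is computable in polynomial time.

Now suppose that all $d_j$ equal $d$. Direct the tree toward its root. Add $g$ sources of unit supply, and join the $j$th source to each leaf in $Y_j$ at no cost. Integral flows to the root correspond to choices of leaves. An edge carrying $z$ units costs $\ell_\varepsilon dz(dz/s_\varepsilon-1)$, a convex function of $z$. We may therefore replace it by $g$ parallel arcs of unit capacity, whose costs are the increments of this function. An integral flow of minimum cost can then be found in polynomial time \cite[Chs.~10 and 14]{AMO}.
\end{proof}

\begin{proof}[Proof of Theorem~B]
By Lemmas~\ref{lem:local} and~\ref{lem:large}, the completions with $q_L>n^2$ may be discarded. In particular, we may assume $p\le n^2$. An order $\cO$ of $K$ that is maximal at $p$ can be computed in polynomial time \cite{BL}. The fixed ring of Frobenius on $\cO/p\cO$ is a product of copies of $\FF_p$, and its primitive idempotents are found by Berlekamp's method in time polynomial in $n$ and $p$. Lifting them gives the rings $\cO_{L_j}$ to any required precision. Apply Proposition~\ref{prop:flow}.
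\end{proof}

\section{A family of $2$-adic fields}\label{sec:fields}

\noindent\textbf{Convention.} From now on $p=2$, the integer $f\ge3$ is a power of $3$, and $q=2^f$. Let $F_-\subset F\subset F_+$ be the unramified extensions of $\QQ_2$ of degrees $f/3$, $f$ and $3f$. Their residue fields are $\FF_-\subset\FF\subset\FF_+$, and $[u]$ is the Teichm\"uller lift of $u$. Fix $\varpi$ with $\varpi^8=2$, and write $o(\varpi^k)$ for an element of valuation greater than $k/8$.

\subsection{Expansions}

For $s\in\FF$, let $\pi_s$ be a root of $Z^2-2[s]^4Z-2$. Put
\[
M_s=F(\pi_s),\qquad M_s^+=M_sF_+,\qquad P_s=(s^2,s^3)\in\FF^2.
\]
For distinct $s,t\in\FF^\times$, put $L_{s,t}=M_sM_t$. The \textbf{line} of $L_{s,t}$ is the line through $P_s$ and $P_t$, and $s,t$ are its \textbf{endpoints}. All these fields are Galois over $F$. An embedding that restricts to the $a$th power of Frobenius on $F$ raises the subscripts to the power $2^a$. We call its image a \textbf{twist} of the field.

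\begin{lemma}\label{lem:expand}
\begin{enumerate}
\item We have $\pi_s=\varpi^4+[s]^2\varpi^6+[s]^3\varpi^7+o(\varpi^7)$. The elements of valuation $1/2$ in $M_s$ (resp.\ $M_s^+$) make up the cosets $[u]\pi_s+2\cO$, with $u\in\FF^\times$ (resp.\ $u\in\FF_+^\times$). If $x$ is such an element and $\sigma$ generates $\Gal(M_s/F)$ (resp.\ $\Gal(M_s^+/F_+)$), then $v(\sigma x-x)$ is $1$ for $s\ne0$ and $3/2$ for $s=0$.
\item The extension $L=L_{s,t}$ of $F$ is biquadratic and totally ramified. Let $\gamma$ be the slope of its line. The elements of valuation $1/4$ make up cosets of $\pp_L^2$ indexed by $u\in\FF^\times$, on which
\[
x=[u](\varpi^2+[\gamma]\varpi^3)+o(\varpi^3),\qquad v(\sigma x-x)=1/2\quad(1\ne\sigma\in\Gal(L/F)).
\]
\item The elements of valuation $1/2$ in $L$ make up cosets of $2\cO_L$, indexed by $u\in\FF^\times$ and a point $(\xi,\eta)\in\FF^2$ of the line, on which
\[
x=[u](\varpi^4+[\xi]\varpi^6+[\eta]\varpi^7)+o(\varpi^7).
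\]
If $(\xi,\eta)=P_s$, the coset is $[u]\pi_s+2\cO_L$, and similarly for $t$. If $\eta^2\ne\xi^3$, then $v(\sigma x-x)=1$ for all $x$ in the coset and all $1\ne\sigma\in\Gal(L/F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The other root $\pi_s'$ satisfies $\pi_s'-\pi_s=2[s]^4-2\pi_s$. This has valuation $1$ if $s\ne0$, and $3/2$ if $s=0$. The value of $Z^2-2[s]^4Z-2$ at $\varpi^4+[s]^2\varpi^6+[s]^3\varpi^7$ has valuation at least $15/8$. So one root, and hence both, agree with this element up to valuation $15/16$. The remaining claims follow because $1,\pi_s$ is an integral basis over $F$ or $F_+$.

(2) Put $\theta=(\pi_s-\pi_t)/\pi_s$. By (1),
\[
\theta=[s^2+t^2]\varpi^2+[s^3+t^3]\varpi^3+o(\varpi^3).
\]
The elements $1,\theta,\pi_s,\pi_s-\pi_t$ have valuations $0,\frac14,\frac12,\frac34$. Hence $L/F$ is totally ramified of degree $4$, and $1,\theta,\pi_s,\pi_t$ is an integral basis. This gives the expansion of $x$.

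Let $\epsilon_s$ be $1$ if $\sigma$ moves $\pi_s$ and $0$ if not, and define $\epsilon_t$ in the same way. Then
\[
\sigma\theta-\theta=\frac{\pi_t(\sigma\pi_s-\pi_s)-\pi_s(\sigma\pi_t-\pi_t)}{\pi_s\,\sigma\pi_s}
=[\epsilon_ss^4+\epsilon_tt^4]\varpi^4+o(\varpi^4).
\]
This has valuation $1/2$ for $\sigma\ne1$. Since $\sigma$ moves $\pi_s$ and $\pi_t$ by elements of valuation at least $1$, we get $v(\sigma x-x)=1/2$ for every uniformizer $x$. Also $v(\sigma a-a)\ge1/2$ for every $a\in\cO_L$.

(3) Write $x=[b]\pi_s+[b']\pi_t+2a$, with $a\in\cO_L$ and $u=b+b'\ne0$. By (1), the expansion holds with $(\xi,\eta)=(bP_s+b'P_t)/u$. Further,
\[
\sigma x-x=2[\epsilon_sbs^4+\epsilon_tb't^4]+o(\varpi^8).
\]
The bracket vanishes for some $\sigma\ne1$ only if $b'=0$, or $b=0$, or $bs^4=b't^4$. In these cases $(\xi,\eta)$ is $P_s$, $P_t$ or $P_{st/(s+t)}$, so $\eta^2=\xi^3$.
\end{proof}

\begin{lemma}\label{lem:junction}
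Let $u,s\in\FF^\times$. Consider $z$ items in fields $L_{s,t}$, where $t$ may vary, and $z'$ items in $M_s^+$, each lying in the coset $[u]\pi_s+2\cO$ of its field. Over $F$, their energy beyond $1$ is at least $2z$. If $z\le q/2$ and $z'\le(q^3-q)/6$, the elements can be chosen so that equality holds.
\end{lemma}

\begin{proof}
Let $\sigma$ generate $\Gal(L_{s,t}/M_s)$. For $x=[u]\pi_s+2a$ we have $v(\sigma x-x)=1+v(\sigma a-a)\ge3/2$. So each of the four roots of this item contributes at least $1/2$.

For equality, take $x=[u]\pi_s+2[c]+2\theta$ with $c\in\FF$ in $L_{s,t}$, and $x=[u]\pi_s+2[c]$ with $c\in\FF_+\smallsetminus\FF$ in $M_s^+$. Consider the residues of $(y-[u]\pi_s)/2$ for the roots $y$. In the first case they are $c$ and $c+us^4$, and the two roots with a given residue differ by an element of valuation $3/2$. In the second case they form the orbit of $c$ under $c\mapsto c^q$ and $c\mapsto c+us^4$. These maps generate a cyclic group of order $6$, which acts freely on $\FF_+\smallsetminus\FF$ because its subgroups of orders $2$ and $3$ do. Thus there are $q/2$ positions of the first kind and $(q^3-q)/6$ of the second, with pairwise disjoint sets of residues.
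\end{proof}

\subsection{Lines in general position}

Given $s_1,\dots,s_m\in\FF^\times$, let $S$ be the set of the elements $s_i^{2^a}$. Let $\mathcal L$ be the family of lines with endpoints $s_i^{2^a}$ and $s_j^{2^a}$, indexed by $i<j$ and $a\in\ZZ/f\ZZ$.

\begin{lemma}\label{lem:generic}
Given $m\ge2$, one can find in time polynomial in $m$ an exponent $f$, with $3m^2\le q\le m^{O(1)}$, and elements $s_1,\dots,s_m\in\FF^\times$ such that:
\begin{enumerate}
\item $S$ has $mf$ elements;
\item the members of $\mathcal L$ have distinct slopes;
\item for each $s\in S$, the members of $\mathcal L$ that do not have $s$ as an endpoint meet the line $\xi=s^2$ in distinct points, none of which is $P_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the coordinates $x_i=1/s_i$. The line with endpoints $1/X$ and $1/Y$ has slope $\gamma$, and passes through the point $(Z^{-2},Z^{-3}(1+\beta))$, where
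\[
\gamma=\frac{X^2+XY+Y^2}{XY(X+Y)},\qquad \beta=\frac{(Z+X)(Z+Y)(Z+X+Y)}{XY(X+Y)} .
\]
The requirements, including $x_i\ne0$, therefore amount to $O(m^5f^3)$ conditions. Each says that a polynomial of degree at most $6$ in some of the quantities $x_i^{2^a}$ does not vanish. It involves at most five of the $x_i$, each with at most three values of $a$.

Fix one condition. Any three elements of $\ZZ/f\ZZ$ can be translated into $[0,2f/3]$. So after composing each variable with a power of Frobenius, the condition is given by a polynomial in the $x_i$ of degree at most $6q^{2/3}$. We claim that this polynomial is nonzero. For (1) this is clear.

For (2) and (3), regard $X,Y,Z$ as distinct monomials, each a single variable raised to a power of $2$, with $X$ and $Y$ in different variables. Then $\beta\ne0$. The sum $X+Y$ is a power of an irreducible polynomial $Q=x+y^{2^c}$, where $x,y$ are its two variables. Modulo $Q$, monomials are nonzero, and distinct powers of one variable remain distinct. It follows that $Q$ divides none of $X^2+XY+Y^2$, $Z+X$, $Z+Y$ and $Z+X+Y$. In lowest terms, the denominators of $\gamma$ and $\beta$ are thus $X+Y$ times a monomial. So either function determines $\{X,Y\}$, and the claim follows.

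By the Schwartz--Zippel lemma, a uniformly random point of $\FF^m$ violates a given condition with probability at most $6q^{-1/3}$. Take the least power $f$ of $3$ for which $q\ge3m^2$ and the sum of these bounds is less than $1$. Then $q=m^{O(1)}$. As each condition involves at most five variables, conditional probabilities can be computed by enumeration. The method of conditional expectations now finds a point that violates no condition.
\end{proof}

\section{Claw decompositions}\label{sec:claws}

It is NP-complete to decide whether the edges of a simple graph can be partitioned into copies of the claw $K_{1,3}$ \cite{DF,DT}. Such a partition exists exactly when the graph has an orientation in which every indegree is divisible by $3$. We reduce from this problem, for graphs on the vertex set $\{1,\dots,m\}$.

Fix data as in Lemma~\ref{lem:generic}. Every item will carry a label, naming its field as one of
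\[
F_-,\qquad F,\qquad M_s\ \ (s\in\FF\smallsetminus S),\qquad M^+_{s_i}\ \ (1\le i\le m),\qquad L_{s_i,s_j}\ \ (i<j).
\]
We will assign a number $\mu$ to each label, and minimize
\[
\Phi(X)=E(X)-f\sum_{\text{items of }X}\mu
\]
over configurations with any number of items. A minimizer of $\Phi$ has the least energy among configurations with the same labels. This is the usual method of Lagrange multipliers.

Roots with different residues do not interact. Hence $\Phi$ is a sum of independent contributions, one for each Frobenius orbit of residues. As $f$ is a power of $3$, a residue has degree $f$, or lies in $\FF_-$, or has degree $3f$.

\subsection{Residues of degree $f$}

Fix $c\in\FF$ of degree $f$. Consider an item whose residues are conjugate to $c$. Its roots with residue $c$ form a single orbit over $F$. Subtracting $[c]$, we obtain an item $(L,x)$ over $F$, where $x\in\pp_L$ and $L$ is a twist of the label. Every twist and every $x\in\pp_L$ arise in this way. The contribution of the orbit of $c$ to $\Phi$ is $f\Phi_F$, where
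\[
\Phi_F=E_F-\sum\mu .
\]
In this subsection we work over $F$. Items of types $F$, $M$, $L$ and $M^+$ have degrees $1$, $2$, $4$ and $6$.

The following segments of the tree will be called \textbf{edges}. Here $u\in\FF^\times$, and $u'$ runs through representatives of the $n_{\ms r}=(q^3-q)/3$ conjugacy classes in $\FF_+\smallsetminus\FF$ over $\FF$.
\begin{center}
\begin{tabular}{llll}
edge & center & radii & possible loads\\ \hline
$1$ & $0$ & $(0,1/4]$ & $\ZZ_{\ge0}$\\
$2$ & $0$ & $(1/4,1/2]$ & $\ZZ_{\ge0}$\\
$3$ & $0$ & $(1/2,3/4]$ & $\ZZ_{\ge0}$\\
$\ms a(u)$ & $[u]\varpi^2$ & $(1/4,3/8]$ & $4\ZZ_{\ge0}$\\
$\ms b(u)$ & $[u]\varpi^4$ & $(1/2,3/4]$ & $2\ZZ_{\ge0}$\\
$\ms c(u,s)$, $s\in\FF$ & $[u](\varpi^4+[s]^2\varpi^6)$ & $(3/4,7/8]$ & $2\ZZ_{\ge0}$\\
$\ms j(u,s)$, $s\in S$ & $[u]\pi_s$ & $(7/8,1]$ & $2\ZZ_{\ge0}$\\
$\ms r(u')$ & $[u']\varpi^4$ & $(1/2,3/4]$ & $6\ZZ_{\ge0}$
\end{tabular}
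\end{center}
By Lemma~\ref{lem:expand}, the path of an item contains all of an edge or none of it. The disks on $\ms r(u')$ have three conjugates, and the others are Galois-invariant. So an edge $\varepsilon$ with load $N$ contributes a convex function $\varphi_\varepsilon(N)$ to \eqref{eq:integral}. It is the length times $N(N/3-1)$ for $\ms r$, and the length times $N(N-1)$ otherwise.

Call an item \textbf{stray} in two cases: if it is not of type $F$ and $v(x)\ge3/4$, or if it is of type $L$ with $v(x)=1/2$ and $\xi=s^2$ for some $s\notin S$. In the first case its path contains exactly the edges $1,2,3$. In the second it contains exactly $1,2,\ms b(u),\ms c(u,s)$. By Lemmas~\ref{lem:expand} and~\ref{lem:generic}, every other item belongs to exactly one of the following \textbf{branches}, where $\ell\in\mathcal L$.
\begin{center}
\begin{tabular}{llll}
branch & items & edges & start\\ \hline
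$\ms A(u,\ell)$ & type $L$, line $\ell$, $v(x)=1/4$ & $1,\ms a(u)$ & $3/8$\\
$\ms B(u,s,\ell)$, $s\in S$ & type $L$, line $\ell$, $\xi=s^2$, $s$ no endpoint & $1,2,\ms b(u),\ms c(u,s)$ & $7/8$\\
$\ms C(u,s)$, $s\notin S$ & in $M_s$ & $1,2,\ms b(u),\ms c(u,s)$ & $7/8$\\
$\ms R(u',s)$, $s\in S$ & in $M_s^+$ & $1,2,\ms r(u')$ & $3/4$\\
$\ms Z$ & in $F$ & $1,2,3$ & $3/4$\\
$\ms J(u,s)$, $s\in S$ & in $M_s^+$, or type $L$ with endpoint $s$ & $1,2,\ms b(u),\ms c(u,s),\ms j(u,s)$ & $1$
\end{tabular}
\end{center}
Beyond their starting radii, different branches share no disk with each other or with an edge. For $\ms A$ this is Lemma~\ref{lem:generic}(2), and for $\ms B$ and $\ms J$ it is Lemma~\ref{lem:generic}(3). Define the energy of a branch to be the energy of its items beyond its starting radius. Then
\begin{equation}\label{eq:split}
E_F\ \ge\ \sum_{\text{edges}}\varphi_\varepsilon(N_\varepsilon)+\sum_{\text{branches}}(\text{energy of the branch}),
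\end{equation}
with equality if there are no stray items. The loads on the right include the stray items.

Consider a branch other than $\ms J$, with starting radius $r_0$. Up to conjugacy, its items range over one coset $B$ of an ideal $\pp_L^k$ in one field $L$ of degree $d$, and $r_0<k/e_L$. Distinct conjugates of $B$ lie in different disks beyond $r_0$. By Proposition~\ref{prop:merge}, the least energy of the branch with $z$ items is
\[
\kappa(z)=\Bigl(\frac k{e_L}-r_0\Bigr)dz\bigl(zh(B)-1\bigr)+\frac d{e_L}\sum_{j\le z}u_j(B)
\]
for large $T$. So $\kappa$ is convex, and its increments grow at least linearly. Averaging as in Lemma~\ref{lem:distance} shows that $\kappa(z)=O(z^2)$.

By Lemma~\ref{lem:expand}, each $v(\sigma x-x)$ is constant on $B$. All cosets of a given level in $B$ therefore have the same stabilizer, and \eqref{eq:rec} involves just one sequence at each level. Thus $\kappa(z)$ is computable in time polynomial in $z$ and $q$. Moreover, $\kappa$ depends only on the letter naming the branch, except that the branches $\ms C(u,0)$ have their own function. Note also that $\kappa$ takes values in $\frac18\ZZ$.

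Say that $y$ is a \textbf{slope} of a convex function $\varphi$ at $N$ if $N$ minimizes $\varphi(N')-yN'$ over the possible arguments $N'$. When we say ``the slope at $N$'', we mean the largest one. For each edge, every $y\ge0$ is a slope at some load, and this load tends to infinity with $y$.

We now choose, from the ends of the edges toward the root, a target load $N^*_\varepsilon$ and a slope $y_\varepsilon$ at that load for each edge. We also choose a target count $z$ and a slope $\lambda$ of $\kappa$ at $z$ for each branch other than $\ms J$. None of the choices depends on $u$, $u'$ or $\ell$. Put $\Lambda=f\binom m2$, the number of lines. Each $s\in S$ is an endpoint of $m-1$ of them.

\medskip
\noindent\textbf{Step 1:} the edges $\ms j$ and branches $\ms B$. Put $N^*_{\ms j}=6m$. The slopes of $\varphi_{\ms j}(N)=N(N-1)/8$ at $6m$, for even loads, form the interval $[\frac{3m}2-\frac38,\frac{3m}2+\frac18]$. Take
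\[
y_{\ms j}=\frac{3m}2+\frac1{64},\qquad\lambda_{\ms B}=4y_{\ms j}+2 .
\]
Then $6m$ is the only minimizer of $\varphi_{\ms j}(N)-y_{\ms j}N$. Since $\lambda_{\ms B}\notin\frac18\ZZ$, the function $\kappa_{\ms B}(z)-\lambda_{\ms B}z$ also has only one minimizer. Call it $z_{\ms B}$.

\medskip
\noindent\textbf{Step 2:} the edges $\ms c$. For $s\in S$, put $N_{\ms c}^*=6m+4(\Lambda-m+1)z_{\ms B}$, and let $y_{\ms c}$ be the slope there. Choose $z_{\ms C}$ so large that the slope of $\varphi_{\ms c}$ at $2z_{\ms C}$ exceeds $y_{\ms c}+\lambda_{\ms B}/4$.

\medskip
\noindent\textbf{Step 3:} the edges $\ms r$ and $\ms b$. For an integer $z_{\ms R}\ge0$, put
\[
\lambda_{\ms R}=\kappa_{\ms R}(z_{\ms R}+1)-\kappa_{\ms R}(z_{\ms R}),\qquad N^*_{\ms r}=6(mfz_{\ms R}+1).
\]
Thus $\lambda_{\ms R}$ is a slope at both $z_{\ms R}$ and $z_{\ms R}+1$. Let $y_{\ms r}$ be the slope at $N^*_{\ms r}$, and set
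\[
y_{\ms b}=y_{\ms r}+\lambda_{\ms R}/6-y_{\ms c}-y_{\ms j}.
\]
This tends to infinity with $z_{\ms R}$. Fix $z_{\ms R}$ so large that $y_{\ms b}$ is a slope of $\varphi_{\ms b}$ at an even load
\[
N^*_{\ms b}=mfN^*_{\ms c}+2(q-mf-1)z_{\ms C}+2z_0\qquad\text{with }z_0\ge z_{\ms C}.
\]
For $s\notin S$, the target count of $\ms C(u,s)$ is $z_0$ if $s=0$ and $z_{\ms C}$ otherwise. The target load of $\ms c(u,s)$ is twice that count. Let $\lambda_{\ms C}(s)$ and $y_{\ms c}(s)$ be the slopes at these targets. Define
\[
\lambda_L=4(y_{\ms b}+y_{\ms c})+\lambda_{\ms B},\qquad
\lambda_{M^+}=6(y_{\ms b}+y_{\ms c}+y_{\ms j}),\qquad
\lambda_{M_s}=2(y_{\ms b}+y_{\ms c}(s))+\lambda_{\ms C}(s).
\]
The last quantity is unchanged by twisting $s$.

\medskip
\noindent\textbf{Step 4:} the remaining edges. For $\lambda_{\ms A}\in\frac1{16}+\ZZ_{\ge0}$, let $z_{\ms A}$ be the unique minimizer of $\kappa_{\ms A}(z)-\lambda_{\ms A}z$. Let $y_{\ms a}$ be the slope at $N^*_{\ms a}=4\Lambda z_{\ms A}$, and set
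\[
y_2=y_{\ms a}+(\lambda_{\ms A}-\lambda_L)/4.
\]
For large $\lambda_{\ms A}$, this is a slope of $\varphi_2$ at a large load $N_2^*$. Fix $\lambda_{\ms A}$ so large that
\[
N_3^*=N_2^*-(q-1)N^*_{\ms b}-n_{\ms r}N^*_{\ms r}
\]
is positive, and that the slope $y_3$ at $N_3^*$ exceeds $\lambda_L/4$, $\lambda_{M^+}/6$ and every $\lambda_{M_s}/2$. The target count of $\ms Z$ is $N_3^*$. Let $\lambda_{\ms Z}$ be the slope there, and put $\lambda_F=y_3+\lambda_{\ms Z}$. Let $y_1$ be the slope at $N_1^*=N_2^*+(q-1)N^*_{\ms a}$.

\medskip
Finally, to a label of degree $d$ over $F$ we assign
\[
\mu=d(y_1+y_2)+\lambda,
\]
where $\lambda$ is $\lambda_F$, $\lambda_{M_s}$, $\lambda_L$ or $\lambda_{M^+}$ according to its type. The increments of the functions $\varphi$ and $\kappa$ grow at least linearly and at most polynomially. So all these numbers can be taken of size polynomial in $q$, with bounded denominators, and can be found in polynomial time.

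\begin{proposition}\label{prop:class}
The function $\Phi_F$ attains a minimum, and the following hold.
\begin{enumerate}
\item A minimizer has no stray items. It has $z_{\ms A}$ items in each branch $\ms A$, and $z_{\ms B}$ items in each branch $\ms B$. In each branch $\ms J$, the number of items of type $L$ is divisible by $3$.
\item For each branch $\ms J(u,s)$, prescribe $3k$ items of type $L$, with any lines having endpoint $s$, and $m-2k\ge0$ items in $M_s^+$. Here $k$ may depend on the branch. For each $u'$, prescribe $z_{\ms R}+1$ items in one branch $\ms R(u',s)$ and $z_{\ms R}$ items in the others. Give all remaining branches their target counts. Then some minimizer has exactly these counts.
\end{enumerate}
\end{proposition}

\begin{proof}
Charge an item of degree $d$ the amount $dy_\varepsilon$ for each edge on its path. If it lies in a branch other than $\ms J$, charge it also the number $\lambda$ of that branch. In $\ms J$, charge an additional $2$ for type $L$ and nothing for type $M^+$.

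Every item that is not stray is charged exactly $\mu$. For $\ms A$ this is the definition of $y_2$. For $\ms R$ it is the definition of $y_{\ms b}$, and for type $L$ in $\ms J$ it is the definition of $\lambda_{\ms B}$. The other cases are the definitions of $\lambda_L$, $\lambda_{M^+}$, $\lambda_{M_s}$ and $\lambda_F$. Every stray item is charged more than $\mu$, by the choice of $y_3$ or of $z_{\ms C}$. So \eqref{eq:split} gives
\[
\Phi_F\ \ge\ \sum_{\text{edges}}\bigl(\varphi_\varepsilon(N_\varepsilon)-y_\varepsilon N_\varepsilon\bigr)
+\sum_{\text{branches}\ne\ms J}\bigl(\kappa(z)-\lambda z\bigr)
+\sum_{\ms J}\bigl(E_{\ms J}-2z_L\bigr),
\]
with strict inequality if there is a stray item. Here $E_{\ms J}$ is the energy of the branch, and $z_L$ is its number of items of type $L$. The terms of the first two sums are minimal at their targets. The terms of the third are nonnegative by Lemma~\ref{lem:junction}. This gives a lower bound for $\Phi_F$.

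Take counts as in (2). Each edge $\ms j$ has load $4\cdot3k+6(m-2k)=6m$, and the formulas in Steps 2--4 show that every other edge has its target load too. Choose the elements optimally in each branch. Lemma~\ref{lem:junction} applies to $\ms J$, since $q\ge3m^2$. The lower bound is then attained, which proves (2).

It follows that a minimizer has no stray items and makes every term minimal. The minimizers for $\ms A$, $\ms B$ and $\ms j$ are unique. In particular, if $\ms J$ has $z'$ items of type $M^+$, then $4z_L+6z'=6m$, and so $3\mid z_L$.
\end{proof}

\subsection{The other residues}

Let $\mu^*$ be the largest of the numbers $f\mu$ chosen so far. For the label $F_-$, choose $\mu$ so that
\[
f\mu=9f(f+4\mu^*+1)+1 .
\]

\begin{lemma}\label{lem:outer}
The function $\Phi$ attains a minimum on configurations whose residues lie in $\FF_-$, and also on those whose residues have degree $3f$. No minimizer of either kind has an item of type $L$. Minimizers can be found in time polynomial in $q$.
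\end{lemma}

\begin{proof}
Let $n_c$ be the number of roots with residue $c$. Our fields have ramification index at most $4$, so any two of these roots satisfy $v(y-y')\ge1/4$. Deleting an item that has such a root lowers the energy by at least $(n_c-1)/4$. This lowers $\Phi$ unless $n_c\le4f\mu+1$, where $\mu$ belongs to the deleted item. Hence the minima exist, and minimizers have polynomially many items.

Suppose that a minimizer of the first kind has an item not labeled $F_-$, with residue $c$. Then $n_c\le4\mu^*+1$. Add an item $(F_-,x)$, with $x$ random in $[c]+2\cO_{F_-}$. Of the existing roots, only those with residue $c$ interact with $x$. By \eqref{eq:onevar} and Lemma~\ref{lem:distance}, the mean increase in energy is at most
\[
\frac f3\cdot9\Bigl(\frac f3+2n_c\Bigr)\le9f(f+n_c).
\]
This is less than the value of $f\mu$ for $F_-$, so some $x$ lowers $\Phi$, a contradiction. Thus only the label $F_-$ occurs.

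A residue of degree $3f$ is possible only for the labels $M^+_{s_i}$, which have equal degrees and equal $\mu$. In both cases, we can therefore apply Proposition~\ref{prop:flow} to each possible number of items and keep the best result.
\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Theorem~C]
The problem lies in NP. Indeed, let $\cO$ be an order that is maximal at $2$. By \eqref{eq:bound}, the minimum in Lemma~\ref{lem:local} is attained by an element of $\cO$ whose coordinates are reduced modulo $2^{11n^2}$. Its discriminant can be computed in polynomial time.

For hardness, let $\Gamma$ be a simple graph on $\{1,\dots,m\}$. We may assume that it has $3k$ edges for some $k\ge1$. Form a minimizer $X_0$ of $\Phi$ as follows. Use Lemma~\ref{lem:outer} for the residues whose degree is not $f$. For each orbit of residues of degree $f$, use Proposition~\ref{prop:class}(2), with no item of type $L$ in any branch $\ms J$, and with the extra item of each edge $\ms r(u')$ placed in $\ms R(u',s_1)$. We can compute $\Phi(X_0)$ and the list of labels of $X_0$ in polynomial time.

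Modify this list by adding one label $L_{s_i,s_j}$ for each edge $ij$ of $\Gamma$, and removing $2k$ labels $M^+_{s_1}$. This is possible because $2k\le m^2\le n_{\ms r}$. Call the result $\mathcal A_\Gamma$, and put
\[
E_\Gamma=\Phi(X_0)+f\sum_{\mathcal A_\Gamma}\mu .
\]
Then $E_{\min}(\mathcal A_\Gamma)\ge E_\Gamma$, with equality exactly when some minimizer of $\Phi$ has the labels $\mathcal A_\Gamma$. We claim that this happens if and only if $\Gamma$ has an orientation with all indegrees divisible by $3$.

Suppose first that $\Gamma$ has an orientation with indegrees $3k_1,\dots,3k_m$, so that $\sum k_i=k$ and $2k_i\le m$. We alter $X_0$ in one orbit of residues of degree $f$. In $\ms J(1,s_i)$, replace $2k_i$ items of $M^+_{s_i}$ by one item of $L_{s_i,s_j}$ for each edge $ij$ directed toward $i$. Next, remove the extra items from $2k$ of the edges $\ms r(u')$. For each $i$, give $2k_i$ of these edges a new extra item in $\ms R(u',s_i)$. The labels are now $\mathcal A_\Gamma$, and Proposition~\ref{prop:class}(2) provides a minimizer with these counts.

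Conversely, let $X$ be a minimizer with labels $\mathcal A_\Gamma$. By Lemma~\ref{lem:outer} and Proposition~\ref{prop:class}(1), all items of type $L$ lie in branches $\ms A$, $\ms B$ or $\ms J$. Each branch $\ms A$ or $\ms B$ has as many items as in $X_0$, and its line determines their label. So exactly one item labeled $L_{s_i,s_j}$ lies in a branch $\ms J(u,s)$ if $ij$ is an edge of $\Gamma$, and none does otherwise. Here $s$ is a Frobenius conjugate of exactly one of $s_i$ and $s_j$, and we direct the edge toward that vertex. The indegree of $i$ is then the total number of items of type $L$ in the branches $\ms J(u,s)$ with $s$ conjugate to $s_i$, over all orbits of residues. Each such branch contributes a multiple of $3$. This proves the claim.

It remains to realize $\mathcal A_\Gamma=(L_1,\dots,L_g)$ by a number field. Its total degree $n$ is polynomial in $m$. Choose a unit $x_j$ that generates $\cO_{L_j}$: take the Teichm\"uller lift of a generator of the residue field, and add a uniformizer if $L_j$ is ramified. Let $P_0\in\ZZ_2[Z]$ be the product of the minimal polynomials of the elements $2^jx_j$. It is separable, and $b=v(\disc P_0)$ is bounded by a polynomial in $n$.

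By the Chinese remainder theorem, we can compute a monic $P\in\ZZ[Z]$ of degree $n$ and polynomial size that is congruent to $P_0$ modulo $2^{2b+1}$ and is Eisenstein at $3$. Then $K=\QQ[Z]/(P)$ is a field. By the lemmas of Hensel and Krasner, its completions above $2$ are $L_1,\dots,L_g$. Their ramification indices are $1$, $2$ or $4$, and their degrees lie in $\{f/3,f,2f,4f,6f\}$. By Lemma~\ref{lem:local} and the claim,
\[
v(i(K))\le\Bigl\lfloor\frac12\Bigl(E_\Gamma-\sum_j\delta(L_j)\Bigr)\Bigr\rfloor
\]
if and only if the edges of $\Gamma$ can be partitioned into claws.
\end{proof}

\end{document}
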